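# Ohana trees for the full λ-calculus: linear approximation, multi-types and a fully abstract model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohana trees refine Böhm trees by recording the variables that no reduction can erase. For the λI-calculus, Cerda, Manzonetto and Saurin characterised their equality by a Taylor expansion and by a multi-type system. On arbitrary λ-terms this equality is not a congruence, and they asked whether the associated observational equivalence has a denotational model.

We first remove the λI restriction from the Commutation Theorem and from the multi-type characterisation. This yields the coarsest λ-theory that refines Ohana tree equality and can be presented by trees.

We then answer the question. The observational equivalence is exactly the theory of the product of the graph model Pω with a Park-style inverse limit over a four-element lattice. A two-element variant is fully abstract for the theory that Honsell and Ronchi Della Rocca used to prove topological incompleteness.

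Finally, we show that the observational equivalence has no presentation by trees, and no continuous, stable or strongly stable model.

## 1. Introduction

The Böhm tree of a λ-term may lose a free variable that survives every reduction, as happens to $x$ in $\Omega x$. Cerda, Manzonetto and Saurin [CMS25] repaired this for Church's λI-calculus by labelling each subtree with the free variables of the term that generates it. They proved that the resulting *Ohana trees* commute with a Taylor expansion (Thm. 5.6) and that their equality $\mathcal O$ is a λI-theory (Cor. 5.13). They also gave a characterisation of $\mathcal O$ by multi-types (Thm. 6.11).

The Ohana tree $\mathrm{OT}(M)$ makes sense for every λ-term, provided one records only the variables that cannot be erased [CMS25, §3.3]. However, compatibility with application is lost. In a variant of their example, $\lambda z.\Omega(zxy)$ and $\lambda z.\Omega(zyx)$ have the same tree, but applying them to $\mathsf K$ gives $\Omega x$ and $\Omega y$. The counterpart of $\mathcal O$ in the full calculus is therefore
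$$M\equiv N\iff \forall C[\,].\ \mathrm{OT}(C[M])=\mathrm{OT}(C[N]).$$
Problem 7.5 of [CMS25] asks for a denotational model of $\equiv$.

**Trees and Taylor expansion for all λ-terms.** The example shows that a set of variables is too poor a memory once erasure is allowed. In Section 3 we remember terms, up to an arbitrary λ-theory $\mathcal T$. We prove a Commutation Theorem for all λ-terms, which specialises to the one in [CMS25], and a multi-type characterisation (Theorems 3.4 and 3.6). Hence equality of these trees is a λ-theory $\mathcal O[\mathcal T]$. There is an optimal choice of $\mathcal T$, namely the equivalence $\approx$ that observes non-erasable variables in all contexts (Corollary 3.8).

**A model of the observational theory.** In Section 4 we build two inverse limits $\mathcal D$ and $\mathcal P$, without reference to syntax, in categories of cpos with logical relations. Our main result (Theorem 4.1) is
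$$\mathrm{Th}(\mathcal D\times \mathrm P\omega)={\equiv}\qquad\text{and}\qquad \mathrm{Th}(\mathcal P)={\approx}.$$
Section 5 shows that simpler answers fail. We have $\mathcal O[\approx]\subsetneq{\equiv}\subsetneq\mathcal B\cap{\approx}$, where $\mathcal B$ is Böhm tree equality, and none of these three theories has a continuous, stable or strongly stable model.

**Related works.** Section 3 follows the plan of [CMS25], which builds on Ehrhard and Regnier [ER08]. The fresh-atom argument used there comes from [BMR18, CMS25].

The theory $\approx$ is due to Honsell and Ronchi Della Rocca [HR92]. They showed that Park's model [Par76] detects the terms reducing to closed terms, and that $\approx$ has no continuous model. Our adequacy proof extends the first idea, and the continuous case of Theorem 5.2 is a version of the second. Incompleteness of the stable and strongly stable semantics is due to Gouy [Gou95] and Salibra [Sal03]. We know of no earlier non-syntactic model of $\approx$ or $\equiv$.

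At simple types we use two known definability methods: Kripke logical relations [JT93, OR95] and Laird's retractions for unary PCF [Lai05]. Proposition 4.8 combines Böhm's tuplers with an operation similar to Klop's memory operator [Klo80].

## 2. Preliminaries

We follow [Bar84]. The *principal hnf* of a solvable term is the head normal form reached by head reduction. For a λ-model $\mathcal M$, the theory $\mathrm{Th}(\mathcal M)$ equates $M$ and $N$ when $[\![M]\!]_\rho=[\![N]\!]_\rho$ for all $\rho$. Every λ-theory is the theory of its open term model, and $\mathrm{Th}(\mathrm P\omega)=\mathcal B$ [Bar84, §5.2, §19.1].

### 2.1. Permanent variables and Ohana trees

The set of *permanent free variables* of $M$ is $\mathrm{pfv}(M)=\bigcap\{\mathrm{fv}(N)\mid M\twoheadrightarrow_\beta N\}$.

**Lemma 2.1.**

1. Some reduct $M'$ of $M$ has $\mathrm{fv}(M')=\mathrm{pfv}(M)$, and $\mathrm{pfv}$ is invariant under $=_\beta$.
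2. $\mathrm{pfv}(\lambda\vec x.y\vec M)=(\{y\}\cup\bigcup_i\mathrm{pfv}(M_i))-\{\vec x\}$ and $\mathrm{pfv}(\Omega\vec M)=\bigcup_i\mathrm{pfv}(M_i)$.
3. $\mathrm{pfv}(M[N/x])\subseteq(\mathrm{pfv}(M)-\{x\})\cup\mathrm{pfv}(N)$.
4. If $x\notin\mathrm{fv}(M)$, then $\mathrm{pfv}(Mx)-\{x\}=\mathrm{pfv}(M)$.

*Proof.* Reduction is confluent and creates no free variable, which gives (1). In (2), reductions can only change the $M_i$. For (3), reduce $M$ and $N$ as in (1). For (4), the inclusion $\subseteq$ is clear. Conversely, a reduct of $Mx$ is either $M'x$ with $M\twoheadrightarrow_\beta M'$, or a term $G$ with $M\twoheadrightarrow_\beta\lambda x.G$. ∎

**Definition 2.2** ([CMS25, §3.3]). If $M$ has principal hnf $\lambda\vec x.yM_1\cdots M_k$, then, coinductively,
$$\mathrm{OT}(M)=\lambda\vec x.y\cdot^{\mathrm{pfv}(M_1)}\mathrm{OT}(M_1)\cdots^{\mathrm{pfv}(M_k)}\mathrm{OT}(M_k).$$
If $M$ is unsolvable, then $\mathrm{OT}(M)=\bot_{\mathrm{pfv}(M)}$.

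This tree is invariant under $=_\beta$. It determines the Böhm tree of $M$ and the set $\mathrm{pfv}(M)$.

### 2.2. Two observational equivalences

The relation $\equiv$ is the largest λ-theory contained in Ohana tree equality. Similarly, we write $M\approx N$ when $\mathrm{pfv}(C[M])=\mathrm{pfv}(C[N])$ for all contexts $C[\,]$. Thus ${\equiv}\subseteq\mathcal B\cap{\approx}$.

A context can abstract all free variables but one. So $M\approx N$ holds exactly when, for all $C[\,]$, the term $C[M]$ reduces to a closed term iff $C[N]$ does. This is the theory of [HR92].

## 3. Taylor approximation for trees with memory

Label every node of a Böhm tree, including the root, by the $\mathcal T$-class of the term generating it. Equality of these labelled trees is the following relation.

**Definition 3.1.** For a λ-theory $\mathcal T$, let $\mathcal O[\mathcal T]$ be the largest relation $\mathcal R\subseteq\mathcal T$ such that, whenever $M\mathrel{\mathcal R}N$:

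- either $M$ and $N$ are both unsolvable,
- or their principal hnfs are $\lambda\vec x.yM_1\cdots M_k$ and $\lambda\vec x.yN_1\cdots N_k$, with $M_i\mathrel{\mathcal R}N_i$ for all $i$.

By confluence, $\mathcal O[\mathcal T]$ contains $=_\beta$.

### 3.1. A resource calculus with terms as memory

*Resource terms* and *bags* are given by
$$s,t::=x\mid\lambda x.s\mid s\,b,\qquad b::=[t_1,\dots,t_n]_N\quad(n\ge0,\ N\in\Lambda).$$
A bag is a finite multiset with a *label* $N$. Abstractions also bind inside labels. Occurrences outside labels are *linear*, and the *size* of a term ignores its labels. We write $s\{N/x\}$ for the result of substituting $N$ for $x$ in the labels only.

A redex $(\lambda x.s)[t_1,\dots,t_n]_N$ reduces to every term obtained from $s\{N/x\}$ by replacing the linear occurrences of $x$ bijectively with $t_1,\dots,t_n$. If the number of these occurrences is not $n$, it has no reduct. Reduction is allowed anywhere outside labels, and it decreases the size. Let $\mathrm{nf}(s)$ be the set of redex-free terms reachable from $s$. We extend $\mathrm{nf}$ to bags, and to sets by union.

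**Lemma 3.2.** For every redex $R$ of $s$, we have $\mathrm{nf}(s)=\bigcup\{\mathrm{nf}(s')\mid s\to_R s'\}$.

*Proof.* Let $R_1\ne R$ and $s\to_{R_1}s_1$. By linearity, $R$ has exactly one residual in $s_1$. We claim that $s\to_{R_1}s_1\to_R s_2$ can be rearranged as $s\to_R s'\to_{R_1}s_2$.

Neither step copies or erases a linear occurrence of the other's bound variable, or an element of the other's bag. So the same two bijections can be used in the opposite order, with the same result outside labels. A label $L$ is affected by both steps only if it lies in the bodies of both redexes. Say that $(\lambda y.u)[\cdots]_Q$ lies in the body of $(\lambda x.u')[\cdots]_N$. The two orders turn $L$ into $L[N/x][Q[N/x]/y]$ and $L[Q/y][N/x]$, which are equal.

The inclusion $\supseteq$ is trivial. We prove $\subseteq$ by induction on size. If a reduction to $t\in\mathrm{nf}(s)$ starts with $s\to_{R_1}s_1$ and $R_1\neq R$, the induction hypothesis gives $s_1\to_R s_2$ with $t\in\mathrm{nf}(s_2)$. Now apply the claim. ∎

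### 3.2. The Commutation Theorem

**Definition 3.3.** The *Taylor expansion* is defined by
$$\mathsf T(x)=\{x\},\quad \mathsf T(\lambda x.M)=\{\lambda x.s\mid s\in\mathsf T(M)\},\quad \mathsf T(MN)=\{sb\mid s\in\mathsf T(M),\,b\in\mathsf T^!(N)\},$$
where $\mathsf T^!(N)$ consists of the bags labelled $N$ with elements in $\mathsf T(N)$.

The *expansion of the tree* of $M$ is the set $\mathsf N(M)$ defined inductively as follows. If $M$ has principal hnf $\lambda\vec x.yM_1\cdots M_k$ and $b_i\in\mathsf N^!(M_i)$ for all $i$, then $\lambda\vec x.yb_1\cdots b_k\in\mathsf N(M)$. Here $\mathsf N^!(N)$ consists of the bags labelled $N$ with elements in $\mathsf N(N)$.

**Theorem 3.4 (Commutation).** For every λ-term $M$, $\ \mathrm{nf}(\mathsf T(M))=\mathsf N(M)$.

*Proof.* By induction on $L$, the elements of $\mathsf T(L[Q/x])$ are exactly the terms obtained from some $s\{Q/x\}$, with $s\in\mathsf T(L)$, by replacing each linear occurrence of $x$ with an element of $\mathsf T(Q)$. Hence, if $M\to_hM'$, contracting the head redexes of the elements of $\mathsf T(M)$ produces exactly $\mathsf T(M')$. By Lemma 3.2, $\mathrm{nf}(\mathsf T(M))=\mathrm{nf}(\mathsf T(M'))$.

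Moreover, each $s\in\mathsf T(M)$ with $\mathrm{nf}(s)\ne\varnothing$ yields a smaller $s'\in\mathsf T(M')$ with $\mathrm{nf}(s')\neq\varnothing$. So both sides of the theorem are empty when $M$ is unsolvable.

If $M$ has principal hnf $\lambda\vec x.y\vec M$, then $\mathrm{nf}(\mathsf T(M))$ consists of the terms $\lambda\vec x.y\vec b$, where $b_i$ is labelled $M_i$ and has its elements in $\mathrm{nf}(\mathsf T(M_i))$. Induction on $t$ now gives $t\in\mathrm{nf}(\mathsf T(M))\iff t\in\mathsf N(M)$. ∎

**Remark 3.5.** Replacing each label $N$ by $\mathrm{pfv}(N)$ turns $\mathsf N(M)$ into the Taylor expansion of $\mathrm{OT}(M)$. For λI-terms we have $\mathrm{pfv}=\mathrm{fv}$, this replacement commutes with reduction, and the labels of non-empty bags become redundant. We then recover [CMS25, Thm. 5.6].

### 3.3. A multi-type system characterising $\mathcal O[\mathcal T]$

Fix a λ-model $\mathcal M$ with theory $\mathcal T$. *Types* are built from infinitely many atoms $\ast$ by
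$$\alpha,\beta::=\ast\mid[\alpha_1,\dots,\alpha_n]_d\multimap\beta\qquad(n\ge0,\ d\in\mathcal M).$$
An environment $\Gamma$ assigns finite multisets of types to variables, almost all empty, and $\rho$ is a valuation in $\mathcal M$. The rules are:
$$\frac{}{x:[\alpha]\vdash_\rho x:\alpha}\qquad\frac{\Gamma,x:\bar\alpha\vdash_{\rho[x:=d]}M:\beta}{\Gamma\vdash_\rho\lambda x.M:\bar\alpha_d\multimap\beta}$$
$$\frac{\Gamma_0\vdash_\rho M:[\alpha_1,\dots,\alpha_n]_{[\![N]\!]_\rho}\multimap\beta\qquad(\Gamma_i\vdash_\rho N:\alpha_i)_{1\le i\le n}}{\Gamma_0+\dots+\Gamma_n\vdash_\rho MN:\beta}$$
Resource terms are typed by the same rules, except that for $s[t_1,\dots,t_n]_N$ the $i$-th premise types $t_i$. Let $\mathrm{ty}(M)=\{(\Gamma,\rho,\alpha)\mid\Gamma\vdash_\rho M:\alpha\}$, and define $\mathrm{ty}(s)$ likewise.

**Theorem 3.6.** For all λ-terms $M,N$, the following are equivalent:

1. $M$ and $N$ are related by $\mathcal O[\mathcal T]$;
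2. $\mathrm{nf}(\mathsf T^!(M))=\mathrm{nf}(\mathsf T^!(N))$ when labels are taken modulo $\mathcal T$;
3. $[\![M]\!]=[\![N]\!]$ in $\mathcal M$, and $\mathrm{ty}(M)=\mathrm{ty}(N)$.

The proof relies on an approximation lemma.

**Lemma 3.7.** $\mathrm{ty}(M)=\bigcup\{\mathrm{ty}(t)\mid t\in\mathsf N(M)\}$.

*Proof.* Comparing the rules gives $\mathrm{ty}(M)=\bigcup\{\mathrm{ty}(s)\mid s\in\mathsf T(M)\}$.

A derivation for $(\lambda x.s)[t_1,\dots,t_n]_N$ at $\rho$ consists of derivations of $\Gamma_i\vdash_\rho t_i:\alpha_i$ and a derivation of $\Gamma_0,x:[\alpha_1,\dots,\alpha_n]\vdash s:\beta$ at $\rho[x:=[\![N]\!]_\rho]$. Valuations are only used to evaluate labels, so the latter is the same as a derivation for $s\{N/x\}$ at $\rho$. It has one axiom for each linear occurrence of $x$, and these axioms have types $\alpha_1,\dots,\alpha_n$. Grafting the derivations of the $t_i$ onto them types a reduct. Conversely, every derivation for a reduct decomposes in this way.

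So the typings of a redex are those of its reducts. The same holds in context, because a derivation types each subterm of a resource term exactly once. By induction on size and Lemma 3.2, $\mathrm{ty}(s)=\bigcup\{\mathrm{ty}(t)\mid t\in\mathrm{nf}(s)\}$. Conclude by Theorem 3.4. ∎

*Proof of Theorem 3.6.* By Theorem 3.4, $\mathrm{nf}(\mathsf T^!(M))=\mathsf N^!(M)$. So (1)⇒(2) is an induction on the elements of $\mathsf N^!(M)$ and $\mathsf N^!(N)$.

(2)⇒(3). The empty bags give $M=_{\mathcal T}N$, and the singletons give $\mathsf N(M)=\mathsf N(N)$ modulo $\mathcal T$. Typings depend only on the values of labels, so Lemma 3.7 applies.

(3)⇒(1). We show that the relation (3) satisfies Definition 3.1. By Lemma 3.7, unsolvable terms have no typings, and a solvable term has those of its principal hnf. Fix $\rho$, let $d_j=[\![M_j]\!]_\rho$, and consider the derivable judgement
$$y:[\,[\,]_{d_1}\multimap\dots\multimap[\,]_{d_k}\multimap\ast\,]\vdash_\rho yM_1\cdots M_k:\ast.\tag{$\dagger$}$$
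It shows that an hnf with $n$ leading abstractions has a type with exactly $n$ top-level arrows. All its types have at least $n$.

Hence $M$ and $N$ are both unsolvable, or their principal hnfs are $\lambda\vec x.y\vec M$ and $\lambda\vec x.y'\vec N$. In the latter case, inverting the abstraction rule gives $\mathrm{ty}(y\vec M)=\mathrm{ty}(y'\vec N)$. The typings $(\dagger)$ force $y'=y$, the same number of arguments, and $[\![N_j]\!]_\rho=d_j$ for all $j$ and $\rho$.

Now let $\Gamma\vdash_\rho M_i:\alpha$, and take an atom $\ast$ occurring in neither $\Gamma$ nor $\alpha$. Let $\gamma$ be the type of $y$ in $(\dagger)$ with $[\alpha]_{d_i}$ in place of $[\,]_{d_i}$. Then $\Gamma+y:[\gamma]\vdash_\rho y\vec M:\ast$, so $y\vec N$ has the same typing. The type of its head variable ends in $\ast$, so it is $\gamma$. The remaining premise is $\Gamma\vdash_\rho N_i:\alpha$. By symmetry, $\mathrm{ty}(M_i)=\mathrm{ty}(N_i)$. ∎

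Call a λ-theory *hereditary* if $yM_1\cdots M_k=yN_1\cdots N_k$ implies $M_i=N_i$ for all $i$. Any theory induced by evaluation trees is hereditary, as long as the tree of $y\vec M$ displays the trees of the $M_i$.

**Corollary 3.8.** Each $\mathcal O[\mathcal T]$ is a hereditary λ-theory. Moreover, $\mathcal O[\approx]$ is the largest hereditary λ-theory contained in Ohana tree equality.

*Proof.* Condition (3) defines an equivalence compatible with abstraction and application. Heredity holds by definition. Since $\approx$ preserves $\mathrm{pfv}$, the theory $\mathcal O[\approx]$ is contained in Ohana tree equality.

Let $\mathcal S$ be another hereditary λ-theory contained in it. Then $\mathcal S\subseteq{\equiv}\subseteq\mathcal B\cap{\approx}$. If $\lambda\vec x.y\vec M=_{\mathcal S}\lambda\vec x.y\vec N$, applying both sides to $\vec x$ and using heredity gives $M_i=_{\mathcal S}N_i$. So $\mathcal S$ satisfies Definition 3.1. ∎

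**Remark 3.9.** The proof of Theorem 3.6 also applies to λI-terms, with finite sets of variables as values and $[\![M]\!]_\rho=\bigcup_{x\in\mathrm{fv}(M)}\rho(x)$. It then characterises $\mathcal O$. Unlike [CMS25], we also label non-empty multisets, and this matters. With their rule $(\lambda^+)$ as printed, $y:[[\,]_X\multimap\ast]\,;y:Y\vdash(\lambda x.xx)y:\ast$ is derivable for all $X,Y$, while $yy$ has this typing only when $X=Y$.

## 4. A fully abstract model

### 4.1. The construction

Let $A=\{0,1\}^2$, ordered componentwise. We write $a=(o(a),m(a))$ and call these the *output bit* and the *memory bit*. Set $\bot=(0,0)$, $\varphi=(0,1)$ and $\top=(1,1)$. A *basic operation* is a map $f:A^n\to A$, with $n\ge0$, of the form
$$f(a_1,\dots,a_n)=\big(h(a_1,\dots,a_n),\ \kappa\wedge m(a_1)\wedge\dots\wedge m(a_n)\big),$$
where $h$ is monotone and $\kappa\in\{0,1\}$. Intuitively, the memory bit says that certain variables can be erased. A basic operation may inspect its arguments freely, but it must remember all of them.

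A *test* consists of:

- a countable family of finite sets, called *worlds*;
- sets of maps between worlds, containing the identities and closed under composition;
- sets $R_w\subseteq A^w$, closed under precomposition with these maps and under pointwise application of basic operations.

In particular, a finitary relation closed under basic operations is a test with one world.

Given a set of tests, we define a category $\mathbf K$ as in [OR95]. An object is a pointed cpo $X$ with a set $R^X_w\subseteq X^w$ for each world of each test. These sets contain the constant maps and are closed under precomposition and directed suprema. Morphisms are the continuous maps preserving them.

Products are componentwise. The exponential $X\Rightarrow Y$ is the set of morphisms, ordered pointwise, with
$$F\in R_w^{X\Rightarrow Y}\iff\big(i\mapsto F(\pi i)(g\,i)\big)\in R^Y_v\ \text{ for all maps }\pi:v\to w\text{ of the test and all }g\in R^X_v.$$
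Evaluation is a morphism (take $\pi=\mathrm{id}$). Currying preserves morphisms because the relations contain constants and are closed under precomposition. So $\mathbf K$ is cartesian closed. The lattice $A$ is an object, and the basic operations are morphisms.

Put $X_0=A$ and $X_{n+1}=X_n\Rightarrow X_n$. These objects are finite. Following Park, define
$$i_0(a)(c)=\begin{cases}a&\text{if }c\ge\varphi,\\ \bot&\text{otherwise,}\end{cases}\qquad\qquad j_0(f)=f(\varphi).$$
The map $i_0$ is a curried basic operation, and $j_0i_0=\mathrm{id}$, $i_0j_0\le\mathrm{id}$. Let $i_{n+1}(f)=i_nfj_n$ and $j_{n+1}(f)=j_nfi_n$. Let $\mathcal X$ be the inverse limit, where a tuple is related when all its projections are.

We regard each $X_n$ as a subset of $\mathcal X$ and call its elements *finite*. We write $d_n$ for the projection of $d$ to $X_n$, and $o(d),m(d)$ for the bits of $d_0$. The usual inverse limit argument ([Bar84, §18.2], [SP82]) gives $\mathcal X\cong(\mathcal X\Rightarrow\mathcal X)$. This is an isomorphism in $\mathbf K$, because both directions are directed suprema of morphisms. So $\mathcal X$ is an extensional λ-model, and it satisfies:

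- **(a)** $d=\bigsqcup_nd_n$ and $d\cdot c=\bigsqcup_nd_{n+1}(c_n)$;
- **(b)** $f\cdot c=f(c_n)$ for $f\in X_{n+1}$;
- **(c)** $(d\cdot c)_n=d_{n+1}(c)$ for $c\in X_n$;
- **(d)** $d_0=(d\cdot\varphi)_0$, and for $a\in A$, $\ a\cdot c$ is $a$ if $c\ge\varphi$ and $\bot$ otherwise;
- **(e)** if $(d\,\vec c\,)_0=(d'\vec c\,)_0$ for all sequences $\vec c$ of finite elements, then $d=d'$.

Here (a)–(c) are the standard properties, (d) restates $j_0$ and $i_0$, and (e) follows from (c) by proving $d_n=d'_n$ by induction. Note that $d\ge\varphi$ iff $m(d)=1$.

We use two instances of this construction.

- The model $\mathcal D$ is obtained from all tests (one for each isomorphism class).
- The model $\mathcal P$ is obtained by restricting to $A=\{\bot,\varphi\}$ and $h=0$, with the single test $\{(a,b,a\wedge b)\mid a,b\in A\}$. Its levels $X_n$ are therefore computable from $n$.

**Theorem 4.1 (Full abstraction).** For all λ-terms $M,N$:

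1. $M\equiv N$ if and only if $M$ and $N$ are equal in $\mathcal D\times\mathrm P\omega$;
2. $M\approx N$ if and only if $M$ and $N$ are equal in $\mathcal P$.

Here $\mathcal D\times\mathrm P\omega$ is the reflexive object $(\mathcal D,\mathrm P\omega)$ of the cartesian closed category $\mathbf K\times\mathbf{Cpo}$. Its theory is $\mathrm{Th}(\mathcal D)\cap\mathcal B$. The proof has three parts: definability, adequacy and separation. In the first two, $\mathcal X$ is either model.

### 4.2. Definability

**Lemma 4.2.** Interpret simple types in $\mathbf K$, with ground type $A$. Every element of every type is denoted by a closed simply typed term with constants for the basic operations.

*Proof for $\mathcal D$* (after [JT93, OR95]). Consider the test whose worlds are the sets $[\![\Gamma]\!]$, for lists $\Gamma$ of types. Its maps are the projections $[\![\Gamma,\Delta]\!]\to[\![\Gamma]\!]$, and $R_\Gamma$ is the set of definable maps $[\![\Gamma]\!]\to A$.

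We show by induction on $\sigma$ that $R_\Gamma^{[\![\sigma]\!]}$ is the set of definable maps $[\![\Gamma]\!]\to[\![\sigma]\!]$. Let $F$ be related at type $\sigma\to\tau$. The last projection $[\![\Gamma,\sigma]\!]\to[\![\sigma]\!]$ is definable, hence related. So the uncurrying of $F$ is related, hence definable, and $F$ is definable too. Conversely, a definable $F$ sends definable arguments to definable results, so it is related. Since constants are related at the empty list, every element is definable.

*Proof for $\mathcal P$* (after [Lai05]). Write $0,1$ for $\bot,\varphi$. A morphism $A^n\to A$ preserves binary meets. So it is the constant $0$ or the conjunction $\bigwedge_J$ of a set $J$ of its arguments, and it is definable.

We may use product types, since they disappear from the normal forms of closed terms of product-free type. Call an object *elementary* if it is a retract, by definable maps, of a finite product of objects $A^n\Rightarrow A$. It suffices to show that all types are elementary.

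Consider first $F\in(A^n\Rightarrow A)\Rightarrow A$ with $n\ge1$. Put $a_J=F(\bigwedge_J)$ and $k=\lambda x.F(\lambda\vec y.x)$. Given $g$, define $t_w$ for the words $w$ over $\{1,\dots,n\}$ of length at most $n$:

- if $|w|=n$, then $t_w=a_J$, where $J$ is the set of letters of $w$;
- otherwise, $t_w=g(t_{w1},\dots,t_{wn})$.

We claim that $F(g)=k(a_\varnothing\wedge t_\varepsilon)$. If $g=0$, both sides are $k(0)$. If $g=\bigwedge_J$, monotonicity of $F$ gives $a_\varnothing\wedge t_\varepsilon=\bigwedge_{I\subseteq J}a_I=a_J$. It also gives $k(0)\le a_J\le k(1)$, so $k(a_J)=a_J$. Thus $(A^n\Rightarrow A)\Rightarrow A$ is elementary.

If $Y$ is elementary, so is $A^l\Rightarrow Y$. Hence, for $X=(A^n\Rightarrow A)$, the object $X\Rightarrow(A^l\Rightarrow A)\cong A^l\Rightarrow(X\Rightarrow A)$ is elementary. So $X\Rightarrow Y$ is elementary for every elementary $Y$. By currying, this extends to finite products $X$ of such objects, and then to their definable retracts. ∎

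For an $n$-ary basic operation $f$, let $\hat f\in\mathcal X$ be the unique element such that $\hat f\,c^1\cdots c^n=f(c^1_0,\dots,c^n_0)$ for all $c^1,\dots,c^n\in\mathcal X$.

A *colouring* $\chi$ assigns a basic operation to each variable, and assigns the constant $\varphi$ to almost all of them. A variable is *neutral* if its colour is $\varphi$, and *tracked* if its colour has $\kappa=0$. We write $[\![M]\!]_\chi$ for the interpretation under $x\mapsto\widehat{\chi(x)}$. Bound variables are always chosen neutral.

**Lemma 4.3.** For finite $c^1,\dots,c^k\in\mathcal X$ there are a colouring $\chi$ and β-normal terms $Q_i$ with $[\![Q_i]\!]_\chi=c^i$.

*Proof.* Define a logical relation between $\mathcal X$ and the simple types. At ground type, $d\triangleright a$ iff $d_0=a$. At arrow types, $d\triangleright f$ iff $d'\triangleright a$ implies $dd'\triangleright f(a)$. Since $\hat f\triangleright f$, the untyped interpretation of a closed typed term is related to its typed interpretation.

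Let $\tau_n$ be the type denoting $X_n$. At $\tau_n$ we have $c\triangleright c$, and $d\triangleright c$ implies $d_n=c$. These two facts follow by simultaneous induction on $n$, from (b) and (c) respectively.

Given $c\in X_n$, take a term from Lemma 4.2 and replace its constants by suitably coloured variables. This gives $Q$ with $([\![Q]\!]_\chi)_n=c$. Let $\Pi_0$ be a variable coloured by the identity of $A$, and let $\Pi_{n+1}=\lambda xy.\Pi_n(x(\Pi_ny))$. By (b) and (c), $[\![\Pi_n]\!]_\chi\cdot d=d_n$. So $\Pi_nQ$ denotes $c$. It is simply typable, so it has a normal form. One colouring serves for finitely many elements. ∎

### 4.3. Adequacy

**Lemma 4.4.** If $\rho(x)\ge\varphi$ for all $x\in\mathrm{fv}(M)$, then $[\![M]\!]_\rho\ge\varphi$.

*Proof.* By induction on $M$, using $\varphi\cdot\varphi=\varphi$ for applications and $d_0=(d\cdot\varphi)_0$ for abstractions. ∎

We extend an $n$-ary basic operation $f$ to any number $k$ of arguments:
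$$f[a_1,\dots,a_k]=\begin{cases}f(a_1,\dots,a_k,\varphi,\dots,\varphi)&\text{if }k\le n,\\ f(a_1,\dots,a_n)&\text{if }k>n\text{ and }a_{n+1},\dots,a_k\ge\varphi,\\ \bot&\text{otherwise.}\end{cases}$$
This map is monotone, its memory bit is $\kappa\wedge\bigwedge_im(a_i)$, and $f[\vec a,\varphi]=f[\vec a]$. By (d),
$$(\hat f\,c^1\cdots c^k)_0=f[c^1_0,\dots,c^k_0].\tag{$\ddagger$}$$

Fix $\chi$. Let $\mu(M)=1$ if $\mathrm{pfv}(M)$ contains no tracked variable, and $\mu(M)=0$ otherwise. Define $v_0(M)=(0,\mu(M))$ and
$$v_{r+1}(M)=\begin{cases}\chi(y)[v_r(M_1),\dots,v_r(M_k)]&\text{if $M$ has an hnf }\lambda\vec x.yM_1\cdots M_k,\\ v_0(M)&\text{if $M$ is unsolvable.}\end{cases}$$
By Lemma 2.1(2), every $v_r(M)$ has memory bit $\mu(M)$. So $v_0\le v_1$, and the sequence increases by monotonicity. Let $v(M)$ be its supremum. It depends only on $\chi$ and $\mathrm{OT}(M)$, and it satisfies $v(\lambda\vec x.y\vec M)=\chi(y)[v(M_1),\dots,v(M_k)]$.

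**Proposition 4.5 (Adequacy).** $([\![M]\!]_\chi)_0=v(M)$.

**Lemma 4.6.** For $a\in A$, we have $a\le v(M)$ iff $a\le v(MN)$ for all $N$ with $\mu(N)=1$.

*Proof.* Let $x$ be fresh and neutral. We first check that $v(Mx)=v(M)$. If $M$ is unsolvable, so is $Mx$, and Lemma 2.1(4) applies. Otherwise an hnf of $Mx$ is obtained from one of $M$ by removing a leading $\lambda x$, or by adding the argument $x$, whose value is $\varphi$. Neither changes $v$. This proves the implication from right to left.

For the converse, let $\mu(N)=1$. It suffices to prove $v_r(L)\le v(L[N/x])$ for all $L$ and $r$, and then take $L=Mx$. For $r=0$ this follows from Lemma 2.1(3). If $L$ is unsolvable or has head variable $x$, then $v_{r+1}(L)=v_0(L)$. Otherwise the substitution preserves the head of the hnf, and we apply the induction hypothesis to the arguments. ∎

*Proof of Proposition 4.5.* If $\mu(M)=1$, then $[\![M]\!]_\chi\ge\varphi$ by Lemmas 2.1(1) and 4.4. So $v_0(M)\le([\![M]\!]_\chi)_0$. By (d), $(\ddagger)$ and induction on $r$, the same holds for every $v_r$.

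For the other inequality, associate a set of terms with each element of each $X_n$:
$$|a|_0=\{M\mid a\le v(M)\},\qquad|f|_{n+1}=\{M\mid\forall c\in X_n\ \forall N\in|c|_n.\ MN\in|f(c)|_n\}.$$
These sets are closed under $=_\beta$, and they shrink as the element grows.

We claim that $|i_nc|_{n+1}=|c|_n$. For $n=0$ this is Lemma 4.6. Assume it for $n$. For $g\in X_{n+1}$, the inequality $i_nj_ng\le g$ gives $|g|_{n+1}\subseteq|j_ng|_n$. Now $M\in|i_{n+1}f|_{n+2}$ means that $MN\in|f(j_ng)|_n$ for all $g$ and all $N\in|g|_{n+1}$. This follows from $M\in|f|_{n+1}$ by the inclusion just shown. It implies $M\in|f|_{n+1}$ by taking $g=i_nc$.

We may therefore drop the indices and put $|d|=\bigcap_n|d_n|$ for any $d\in\mathcal X$. Then
$$M\in|d|\iff\forall c\in\mathcal X\ \forall N\in|c|.\ MN\in|d\cdot c|.$$
From left to right, $MN\in|d_{k+1}(c_k)|$ for all $k$. Since $X_n$ is finite, (a) gives $(d\cdot c)_n\le d_{k+1}(c_k)$ for some $k$. From right to left, (c) gives $M\in|d_{n+1}|$ for all $n$.

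By this equivalence and induction on $M$, if $N_x\in|\rho(x)|$ for each $x\in\mathrm{fv}(M)$, then $M[\vec N/\vec x]\in|[\![M]\!]_\rho|$.

Finally, let $\chi(x)=f$ have arity $n$. If $N_i\in|c^i|$ for $1\le i\le n$, then $v(x\vec N)=f(v(N_1),\dots,v(N_n))\ge\hat f\,c^1\cdots c^n$. So $x\in|\hat f|$. Taking $N_x=x$, we get $M\in|[\![M]\!]_\chi|$, and in particular $([\![M]\!]_\chi)_0\le v(M)$. ∎

**Corollary 4.7.** In both models:

1. if $\rho(y)=\bot$ and $\rho$ is $\varphi$ elsewhere, then $m([\![M]\!]_\rho)=1$ iff $y\notin\mathrm{pfv}(M)$;
2. $[\![\Omega]\!]=\varphi$.

*Proof.* Item (1) is a special case of adequacy. For (2), note that $v(\Omega\vec Q)=(0,\bigwedge_i\mu(Q_i))=v(x\vec Q)$ for neutral $x$. Conclude by adequacy, Lemma 4.3 and (e). ∎

### 4.4. Separation

It remains to recover the labels deep inside an Ohana tree. Ordinary Böhm-out is unsuitable, because substituting a tupler can erase variables inside the subterm being extracted. The model $\mathcal D$ contains tuplers that have no such effect on memory.

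**Proposition 4.8.** If $M=_{\mathcal B}N$ and $M,N$ are equal in $\mathcal D$, then $\mathrm{OT}(M)=\mathrm{OT}(N)$.

*Proof.* Fix a position in the common Böhm tree, and use the same bound names on both sides. Let $M',N'$ be the terms generating the subtrees at this position. We fix a variable $y$ and show that $y\in\mathrm{pfv}(M')$ iff $y\in\mathrm{pfv}(N')$.

Let $n$ bound the numbers of arguments along the path to this position. For $\kappa\in\{0,1\}$, define $U_\kappa\in\mathcal D$ by
$$U_\kappa\,d^1\cdots d^n\,w=\big(o(w\,d^1\cdots d^n),\ \kappa\wedge m(d^1)\wedge\dots\wedge m(d^n)\wedge m(w)\big)\in A.$$
The right-hand side is a morphism, being a basic operation applied to $(w\vec d\,)_0,d^1_0,\dots,d^n_0,w_0$. Indeed, the missing conjunct $m(w\vec d\,)$ is implied by the others, since $\varphi\cdot\varphi=\varphi$.

*The $U_\kappa$ are injective.* Suppose $U_\kappa d^1\cdots d^k=U_\kappa e^1\cdots e^k$ with $k\le n$. Supply $n-k$ further arguments, and then $w$. Choosing $w$ with $w\,\vec u=u^i\,\vec c$ gives $o(d^i\vec c\,)=o(e^i\vec c\,)$. Choosing $w\,\vec u=\top\cdot(u^i\,\vec c\,)$ gives $m(d^i\vec c\,)=m(e^i\vec c\,)$, by (d). Hence $d^i=e^i$, by (e).

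Let $\rho(y)=U_0$ and $\rho(x)=U_1$ for all $x\ne y$. Suppose two hnfs $\lambda\vec x.z\vec M$ and $\lambda\vec x.z\vec N$ on the path have the same value under $\rho$. Applying this value to $\rho(\vec x)$ and using injectivity of $\rho(z)$ gives $[\![M_i]\!]_\rho=[\![N_i]\!]_\rho$ for all $i$. By induction along the path, $[\![M']\!]_\rho=[\![N']\!]_\rho$.

*The $U_\kappa$ do not disturb memory.* The relation $\{(a,b)\mid m(a)=m(b)\}$ is a test. Let $\sim$ be the corresponding relation on $\mathcal D$. It extends the relation on $A$, and $d\sim d'$ implies $m(d)=m(d')$. Moreover, $d\sim d'$ holds iff $dc\sim d'c'$ for all $c\sim c'$. Supplying $n+1$ related arguments and using (d), we obtain $U_0\sim\bot$ and $U_1\sim\varphi$.

Interpretations of terms are morphisms, so they preserve $\sim$. By Corollary 4.7(1), for every term $L$ we have $m([\![L]\!]_\rho)=1$ iff $y\notin\mathrm{pfv}(L)$. Apply this to $M'$ and $N'$. ∎

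*Proof of Theorem 4.1.* By Proposition 4.8, the λ-theory $\mathrm{Th}(\mathcal D)\cap\mathcal B$ is contained in Ohana tree equality, hence in $\equiv$. By Corollary 4.7(1), $\mathrm{Th}(\mathcal P)$ preserves $\mathrm{pfv}$, so it is contained in $\approx$.

Conversely, suppose $M$ and $N$ differ in $\mathcal X$. After abstracting their free variables, we may assume them closed. By (e) and Lemma 4.3, there are $\chi$ and $\vec Q$ with $([\![M\vec Q]\!]_\chi)_0\neq([\![N\vec Q]\!]_\chi)_0$. By adequacy, $v(M\vec Q)\ne v(N\vec Q)$.

For $\mathcal D$, this gives $\mathrm{OT}(M\vec Q)\ne\mathrm{OT}(N\vec Q)$. Together with ${\equiv}\subseteq\mathcal B$, this proves (1). For $\mathcal P$ we have $v=(0,\mu)$, so $\mathrm{pfv}(M\vec Q)\ne\mathrm{pfv}(N\vec Q)$. This proves (2). ∎

In particular, taking $\mathcal M=\mathcal P$ in Theorem 3.6 gives a type system for the optimal tree theory $\mathcal O[\approx]$ whose types contain no syntax.

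## 5. Why simpler answers fail

### 5.1. The position of $\equiv$

**Theorem 5.1.** The theory $\equiv$ is not hereditary, and $\mathcal O[\approx]\subsetneq{\equiv}\subsetneq\mathcal B\cap{\approx}$.

*Proof.* The inclusions are known, so we need two examples.

*First example.* Let $L=\Omega(x(\Omega y))$. Substituting $\mathsf{KI}$ for $x$ shows that $L\not\approx Ly$. We prove that $xL\equiv x(Ly)$. The Böhm trees agree, so we compare the two terms in $\mathcal D$, with $x:=f$ and $y:=d$.

If $d\ge\varphi$, or if $f\bot\not\ge\varphi$, then $L$ and $Ly$ have the same value, by (d). In the remaining case their values are $\varphi$ and $\bot$. So we must show that $f\bot\ge\varphi$ implies $f\varphi=f\bot$.

By continuity we may assume $f$ finite, say $f=[\![F]\!]_\chi$. Colour a fresh variable $u$ by $\bot$. Adequacy gives $u\notin\mathrm{pfv}(Fu)$. Thus $Fu$ reduces to a term without $u$, and $f\cdot c$ does not depend on $c$. Hence $\equiv$ is not hereditary, and the first inclusion is strict.

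*Second example.* Recursively enumerate as $G_0,G_1,\dots$ the closed terms $\lambda xu.(x\vec Q)[\Omega/z]$, where the $Q_i$ are β-normal and $u\in\mathrm{fv}(\vec Q)\subseteq\{z,u\}$. We work in $\mathcal P$ and identify closed terms with their values. Then:

- **(i)** $m(G_n\varphi\bot)=0$ for all $n$, by Corollary 4.7.
- **(ii)** If $f>\varphi$, then $m(G_nf\bot)=1$ for some $n$.

For (ii), property (e) gives finite $\vec c$ with $m(f\vec c\,)=1$ and $m(\varphi\vec c\,)=0$. In $\mathcal P$, the element associated with any basic operation is $\varphi$ or $\bot$. So Lemma 4.3 defines $\vec c$ by normal terms in $z:=\varphi$ and $u:=\bot$. By Lemma 4.4, $u$ occurs in them.

By λ-definability, choose a closed $E$ with $E\,\underline n=_\beta G_n$ for the Church numerals $\underline n$. With $\mathsf Y$ Curry's fixed-point combinator, put
$$\Phi=\lambda rny.E\,n\,x\,(\Omega(r(\mathsf{succ}\,n)y)),\qquad W_n=\mathsf Y\Phi\,\underline n\,y.$$
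Then $W_n=_\beta G_nx(\Omega W_{n+1})$. Consider
$$M=x(\Omega x)y\qquad\text{and}\qquad N=x(\Omega xW_0)y,$$
which have the same Böhm tree.

We show that $M\approx N$. Let $x:=f$ and $y:=d$.

- If $f\not\ge\varphi$, both first arguments denote $\bot$.
- If $f,d\ge\varphi$, both denote $\varphi$, by Lemma 4.4.
- If $f>\varphi$, then $[\![W_n]\!]\ge\varphi$ for some $n$, by (ii). Descending from $n$ to $0$ gives $[\![W_0]\!]\ge\varphi$, so both first arguments again denote $\varphi$.
- If $f=\varphi$ and $d\not\ge\varphi$, then $M$ and $N$ both denote $\bot$.

It remains to prove that $y\in\mathrm{pfv}(W_0)$, which gives $\mathrm{OT}(M)\ne\mathrm{OT}(N)$. Let $x:=\varphi$, $y:=\bot$ and $g=[\![\Phi]\!]\ge\varphi$. We use Park's computation of $\mathsf Y$. For $e=[\![\lambda w.\Phi(ww)]\!]$, we have $e_0\cdot e_0\le\varphi$ and, by (b) and (c),
$$e_{k+1}\cdot e_{k+1}=(e\cdot e_k)_k\le g\cdot(e_k\cdot e_k).$$
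Hence $[\![\mathsf Y\Phi]\!]\le\bigsqcup_kg^k(\varphi)$. By (i) and induction on $k$, $\ m(g^k(\varphi)\,\underline n\,\bot)=0$ for all $n$. Therefore $m([\![W_0]\!])=0$, and Corollary 4.7(1) concludes. ∎

### 5.2. The classical semantics

**Theorem 5.2.** Let $\mathcal T\supseteq\mathcal O[\approx]$ be a λ-theory that does not equate $\Omega x$ and $\Omega y$, for instance $\equiv$. Then $\mathcal T$ is not the theory of a reflexive object in any of the following categories:

- pointed cpos and continuous maps;
- dI-domains and stable maps;
- dI-domains with coherence and strongly stable maps.

*Proof.* Write $X=\Omega x$, $Y=\Omega y$, $p=\lambda z.\Omega z$ and $q=\lambda z.\Omega$. Consider the equations

- **(E1)** $\Omega xx=\Omega x$ and $\Omega xy=\Omega yx$;
- **(E2)** $\Omega(fXY)(fYX)=\Omega(fXX)(fYY)$;
- **(E3)** $\Omega(fp)(fq)=\Omega(fp)$.

In $\mathcal P$ we have $\Omega\,c\,d=c_0\wedge d_0$, which gives (E1). The morphism $(a,b)\mapsto(fab)_0$ from $A^2$ to $A$ preserves meets, which gives (E2). The inequality $p\le q$ gives (E3). Both sides of each equation are unsolvable, so the equations belong to $\mathcal O[\approx]$.

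Suppose a model in one of the three categories has theory $\mathcal T$. These categories are well-pointed, so some $d$ satisfies $\Omega\bot<\Omega d$.

*Continuous case.* Let $f\,u\,u'$ be $d$ if at least one of $u,u'$ is not below $\Omega\bot$, and $\bot$ otherwise. This map is continuous, hence representable. With $x:=\bot$ and $y:=d$, (E2) gives $\Omega dd=\Omega\bot d$. Replacing "at least one" by "each" gives $\Omega\bot\bot=\Omega\bot d$. By (E1), $\Omega d=\Omega\bot$, a contradiction.

*Stable and strongly stable cases.* If $p\le q$, the stable order gives $p\bot=pd\wedge q\bot=pd\wedge qd=pd$, which is false. So there is a compact $k\le p$ with $k\not\le q$.

Let $f\,u$ be $d$ if $k\le u$, and $\bot$ otherwise. This continuous map preserves all non-empty finite meets and has bounded range. So it is stable and, in the third category, strongly stable. By (E3) and (E1), $\Omega d\bot=\Omega\bot d=\Omega d$. Stability of $(u,u')\mapsto\Omega uu'$ now yields
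$$\Omega\bot=\Omega\bot\bot=\Omega d\bot\wedge\Omega\bot d=\Omega d,$$
a contradiction. ∎

## 6. Conclusions and future work

In the λI-calculus, Ohana tree equality is both a tree theory and an observational theory. With erasure, these two roles separate. The first is played by $\mathcal O[\approx]$, which keeps the Commutation Theorem and the multi-type characterisation. The second is played by $\equiv$, which has the fully abstract model $\mathcal D\times\mathrm P\omega$.

The levels of $\mathcal P$ are computable, whereas those of $\mathcal D$ are defined by infinitely many tests. For PCF, Loader's theorem [Loa01] rules out an effective presentation. We do not know whether the same happens here.

**Problem 6.1.** Can the finite levels of $\mathcal D$ be computed?

Our valuation $v$ and our normal forms rely on head reduction, so the finer trees discussed in [CMS25, §7.1] are not covered.

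**Problem 6.2.** Do Theorems 3.6 and 4.1 have analogues for Lévy-Longo and Berarducci trees with memory?
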